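\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\title{A short proof of the classification of\\ maximum scattered linear sets of $\PG(1,q^5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longobardi and Pepe, completing work of Lia, Longobardi and Zanella, proved that every maximum scattered linear set of $\PG(1,q^5)$ is of pseudoregulus or Lunardon--Polverino type. We give a short proof that uses no earlier result on linear sets, treats all $q$ at once, and needs no computer. The five conjugates of the determinant form on a scattered subspace span a linear section of the Grassmannian $G(2,5)$ with no rational point. This forces the section to be a pentagon, from which the normal form is read off.
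\end{abstract}

\section{Introduction}

Let $q$ be a prime power, $K=\FF_q$ and $L=\FF_{q^5}$, with trace and norm $\Tr,\N\colon L\to K$. A $K$-subspace $U\subseteq L^2$ of dimension $5$ defines the \emph{linear set of rank $5$}
\[
\cL(U)=\{Lw: 0\ne w\in U\}\subseteq\PG(1,q^5).
\]
The subspace $U$ is \emph{scattered} if $U\cap Lw=Kw$ for all nonzero $w\in U$, or equivalently if $|\cL(U)|=(q^5-1)/(q-1)$. In that case $\cL(U)$ is called \emph{maximum scattered}. For $1\le s\le4$ and $\delta\in L$, put
\[
U_{s,\delta}=\{(z,\;z^{q^s}+\delta z^{q^{5-s}}):z\in L\}.
\]
A linear set projectively equivalent to $\cL(U_{s,\delta})$ is of \emph{pseudoregulus type} if $\delta=0$ \cite{BL}, and of \emph{Lunardon--Polverino (LP) type} if $\N(\delta)\notin\{0,1\}$ \cite{LuPo,Sh}.

\begin{theorem}\label{main}
Let $q$ be any prime power. A $5$-dimensional $K$-subspace $U\subseteq L^2$ is scattered if and only if $gU=U_{s,\delta}$ for some $g\in\GL(2,L)$, some $s\in\{1,2,3,4\}$ and some $\delta\in L$ with $\N(\delta)\ne1$. One can always take $s\in\{1,2\}$.
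\end{theorem}

Passing to point sets gives the theorem of Longobardi and Pepe.

\begin{corollary}[\cite{LoPe}]\label{cor}
An $\FF_q$-linear set of rank $5$ in $\PG(1,q^5)$ is maximum scattered if and only if it is of pseudoregulus type or of LP type.
\end{corollary}

\paragraph{Previous work.}
The classification in $\PG(1,q^3)$ follows from work of Lavrauw and Van de Voorde \cite{LV}, and that in $\PG(1,q^4)$ is due to Csajb\'ok and Zanella \cite{CZ4}. The only earlier proof of Corollary~\ref{cor} that we know has three parts.
\begin{enumerate}
\item Lia, Longobardi and Zanella \cite{LLZ}, building on \cite{CZ,MZ,ZZ}, show by a case analysis of projecting configurations that any further example lies in one of two explicit families.
\item They exclude these families for $q\le25$ by computer.
\item Longobardi and Pepe \cite{LoPe} settle $q>25$. They reduce the two families to trace equations, decompose the resulting surface of degree $20$, and analyse a residual cone of degree $5$ case by case.
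\end{enumerate}

\paragraph{What is new.}
Our contribution is the proof, which replaces all three parts. Its new idea is to attach a linear section of $G(2,5)$ directly to an arbitrary scattered subspace, with no preliminary normal form. The pseudoregulus and LP types then appear together, and no value of $q$ or characteristic needs separate treatment. The argument also classifies the subspaces themselves under $\GL(2,q^5)$, whereas the theorem of \cite{LoPe} is stated for their point sets.

\paragraph{Ideas taken from elsewhere.}
Letting Frobenius permute the components of a variety of degree $5$, and handling the irreducible case by the Clifford, Riemann--Roch and Hasse--Weil theorems, is a strategy used in \cite{LoPe} for a different variety. A pentagon also occurs there. It is classical that linear sections of $G(2,5)$ give genus one curves of degree $5$; see for example \cite{Fi}. The double count in Lemma~\ref{forms} is standard for spaces of alternating forms; compare \cite{Gow}. Intersecting a subspace with a conjugate to find a cyclic vector is a device used in \cite{CZ,ZZ}. The dimension bound in Lemma~\ref{curve} is a special case of Castelnuovo's bound on the number of quadrics through a variety, and we prove it directly.

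\section{Preliminaries}

Varieties are taken over an algebraic closure $F$ of $L$. Let $\sigma$ be the map $a\mapsto a^q$, acting entrywise on vectors and matrices. \emph{Rational} means defined over $K$. For column vectors $a,b\in F^5$ write $a\cdot b=a^{T}b$ and $a\wedge b=ab^T-ba^T$. We use the following textbook facts, valid in every characteristic.

\begin{description}
\item[Descent.] A subspace of $F^n$ stable under $\sigma^m$ has a basis with entries in $\FF_{q^m}$, namely its reduced echelon basis.

\item[Pfaffians.] An alternating $5\times5$ matrix $A$ has rank $0$, $2$ or $4$. Let $p_k(A)$ be $(-1)^k$ times the Pfaffian of $A$ with row and column $k$ deleted. Each $p_k$ is a quadratic form. The vector $p(A)=(p_1(A),\dots,p_5(A))^T$ satisfies $Ap(A)=0$, and it vanishes exactly when $A$ has rank at most $2$. A matrix of rank $2$ is a multiple of $a\wedge b$, where $a,b$ is any basis of its column space. The matrices of rank $2$, up to scalars, form the Grassmannian $G=G(2,5)\subset\PP^9$, which is irreducible of dimension $6$ and degree $5$ \cite[\S14.7]{Fu}.

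\item[B\'ezout.] Let $Y$ be an irreducible projective variety and $\Lambda$ a linear space of codimension $c\le\dim Y$. Every irreducible component of $Y\cap\Lambda$ has dimension at least $\dim Y-c$, and the degrees of all the components sum to at most $\deg Y$. (Apply \cite[I.7.2 and I.7.7]{Ha} one hyperplane at a time. The intersection need not have the expected dimension.)

\item[Curves.] Let $D$ be an effective divisor of degree $d$ on a smooth irreducible projective curve of genus $g$. By the Clifford and Riemann--Roch theorems, either $\ell(D)\le d/2+1$ or $\ell(D)=d+1-g$ \cite[IV.5.4 and IV.1.3]{Ha}. If the curve is defined over $K$ and $g\le1$, then it has at least $q+1-2\sqrt q>0$ rational points, by the Hasse--Weil bound \cite[Theorem 5.2.3]{St}.
\end{description}

\begin{lemma}\label{curve}
Let $Z\subseteq\PP^4$ be an irreducible variety of degree $d\le5$ that spans $\PP^4$ and lies on five linearly independent quadrics. Then $Z$ is a curve, $d\ge4$, and the normalization of $Z$ has genus at most $1$.
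\end{lemma}

\begin{proof}
Let $C\subset F^5$ be the affine cone over $Z$. It spans $F^5$ and is not all of $F^5$, so it is not a linear subspace. Hence there is $a\in C$ with $C+Fa\not\subseteq C$. The closure $C'$ of $C+Fa$ is an irreducible cone that properly contains $C$.

Suppose that $\dim Z\ge2$, so that $\dim C\ge3$ and $\dim C'\ge4$. If a quadratic form $Q$ vanishes on $C$, its differential $dQ_a$ vanishes on the tangent space $T_aC$, which has codimension at most $2$ in $F^5$. So at least three independent such forms satisfy $dQ_a=0$. They vanish on $C'$, because
\[
Q(z+\lambda a)=Q(z)+\lambda\,dQ_a(z)+\lambda^2Q(a)=0\qquad(z\in C,\ \lambda\in F).
\]
Thus $C'$ is an irreducible hypersurface, and it is not a hyperplane. Its equation has degree at least $2$ and divides three independent quadratic forms, which is impossible.

So $Z$ is a curve. On its normalization, the pullback $D$ of a hyperplane has degree $d$ and satisfies $\ell(D)\ge5>d/2+1$. Therefore $5\le\ell(D)=d+1-g$, which gives $d\ge4$ and $g\le1$.
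\end{proof}

\section{Proof of Theorem~\ref{main}}

Sufficiency is well known \cite{BL,LuPo,Sh}, and we recall the argument. Let $\tau=\sigma^s$ and $f(z)=z^\tau+\delta z^{\tau^{-1}}$. If $z,w\in L$ are independent over $K$, then $\Delta=zw^\tau-z^\tau w\ne0$, and
\[
zf(w)-wf(z)=\Delta-\delta\Delta^{\tau^{-1}}.
\]
Taking norms shows that this is nonzero when $\N(\delta)\ne1$. So $U_{s,\delta}$ and its images under $\GL(2,L)$ are then scattered.

From now on, let $U\subseteq L^2$ be scattered of dimension $5$.

\subsection*{Step 1. A space of alternating matrices}

Choosing a basis of $U$, write
\[
U=\{(x\cdot u,\;y\cdot u):u\in K^5\}\qquad\text{with }x,y\in L^5,
\]
and put $\omega=x\wedge y$. For $u,v\in K^5$, the element $v^T\omega u$ is the determinant of the two corresponding vectors of $U$. Scatteredness therefore says that
\begin{equation}\label{scat}
v^T\omega u=0\iff v\in Ku\qquad(u,v\in K^5,\ u\ne0).
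\end{equation}
In particular $\omega\ne0$. Define the $\sigma$-stable space
\[
W=\langle\omega,\omega^\sigma,\omega^{\sigma^2},\omega^{\sigma^3},\omega^{\sigma^4}\rangle_F .
\]

\begin{lemma}\label{forms}
\leavevmode
\begin{enumerate}
\item[(a)] $\dim W=5$, and every nonzero rational matrix in $W$ has rank $4$.
\item[(b)] For each nonzero $u\in K^5$, the space $W_u=\{A\in W:Au=0\}$ is spanned by a single matrix of rank $4$.
\item[(c)] The restrictions of $p_1,\dots,p_5$ to $W$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in L$ let $B_a=\Tr(a\omega)$, with the trace taken entrywise. This is a rational matrix in $W$. Fix a nonzero $u\in K^5$. By \eqref{scat}, the set $H_u=\{v^T\omega u:v\in K^5\}$ is a $K$-hyperplane of $L$. We have $B_au=0$ if and only if $\Tr(aH_u)=0$, and this holds for exactly $q-1$ nonzero $a$. So there are $(q^5-1)(q-1)$ pairs $(a,u)$ with $a\ne0$, $u\ne0$ and $B_au=0$.

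Each $B_a$ is singular, so each of the $q^5-1$ nonzero $a$ occurs in at least $q-1$ pairs. Hence each occurs in exactly $q-1$ pairs, that is, $B_a$ has rank $4$. In particular the $K$-linear map $a\mapsto B_a$ is injective. Rational matrices that are independent over $K$ are independent over $F$, so $\dim W=5$ and the $B_a$ are all the rational matrices in $W$. This proves (a).

The space $W_u$ is $\sigma$-stable, so by descent it is spanned by the $B_a$ that it contains. We saw that these form a one-dimensional $K$-space, which proves (b).

Finally, let $u$ be the $k$-th standard basis vector and let $B$ span $W_u$. Then $p(B)$ is a nonzero vector of $\ker B=Fu$. So $p_j(B)\ne0$ exactly when $j=k$, which proves (c).
\end{proof}

\subsection*{Step 2. The section of the Grassmannian}

Let
\[
X=G\cap\PP(W)\subset\PP(W)\cong\PP^4 .
\]
This set is $\sigma$-stable and contains the point $[\omega]$. By Lemma~\ref{forms}, it has no rational point and is cut out by five independent quadrics. By B\'ezout, its irreducible components have dimension at least $1$, and their degrees sum to at most $5$.

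\begin{lemma}\label{five}
$X$ is the union of five distinct linear spaces, permuted cyclically by $\sigma$. Some two of them meet.
\end{lemma}

\begin{proof}
Let $Z$ be a component through $[\omega]$, and let $r$ be the length of its orbit under $\sigma$. Conjugate components have the same degree, so $r\deg Z\le5$.

Suppose that $r<5$. Then $\sigma^r$ fixes $Z$ and permutes the five conjugates of $[\omega]$ transitively. So $Z$ contains them all and spans $\PP(W)$. By Lemma~\ref{curve}, $Z$ is a curve of degree at least $4$, which forces $r=1$. Thus $Z$ and its normalization are defined over $K$. The normalization has genus at most $1$, so it has a rational point. The image of this point is a rational point of $X$, a contradiction.

Hence $r=5$ and $\deg Z=1$. The linear spaces $Z_i=Z^{\sigma^i}$, $i\in\mathbb Z/5$, exhaust the degree bound, so they are all the components of $X$.

Suppose that they are pairwise disjoint. Write $Z_i=\PP(S_i)$, where $\dim S_i\ge2$. Since $2+2+2>\dim W$, there is a nontrivial relation $A_0+A_1+A_2=0$ with $A_i\in S_i$. By disjointness, the $A_i$ are all nonzero and give three distinct collinear points of $X$. Since $X$ is cut out by quadrics, it contains the line through these points. That line lies in some $Z_j$, which then meets both $Z_0$ and $Z_1$, a contradiction.
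\end{proof}

\subsection*{Step 3. A cyclic basis}

\begin{lemma}\label{basis}
There are $\tau\in\{\sigma,\sigma^2\}$ and $t\in L^5$ such that the vectors $t_i=t^{\tau^i}$, $i\in\mathbb Z/5$, form a basis of $F^5$, and the matrices $e_i=t_i\wedge t_{i+1}$ form a basis of $W$. Moreover, $u\mapsto t\cdot u$ is a bijection $K^5\to L$.
\end{lemma}

\begin{proof}
Keep the notation $S_i$ of the previous proof. Conjugating two components that meet, we get $S_{-s}\cap S_0\ne0$ for some $s\in\{1,2\}$. Put $\tau=\sigma^s$. The intersection is $\sigma^5$-stable, so it contains a nonzero matrix $\eta$ with entries in $L$. Both $\eta$ and $\eta^\tau$ lie in $S_0$. Hence they have rank $2$, and $\eta+\eta^\tau$ has rank at most $2$.

Let $E\subset L^5$ be the column space of $\eta$. If $E\cap E^\tau$ were zero, then $\eta+\eta^\tau$ would have rank $4$. So there is a nonzero $t\in E$ with $t^\tau\in E$.

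Suppose that $t^\tau\in Lt$. Since $\tau$ generates $\operatorname{Gal}(L/K)$, the space $Ft$ is then $\sigma$-stable. So is $W\cap(t\wedge F^5)$, which contains $\eta$. By descent, $W$ contains a rational matrix of rank $2$, contrary to Lemma~\ref{forms}(a). Therefore $t,t^\tau$ is a basis of $E$, and $e_0=t\wedge t^\tau$ is a nonzero multiple of $\eta$. In particular $e_0$ and all its conjugates $e_i$ lie in $W$.

If $t\cdot u=0$ for some nonzero $u\in K^5$, then also $t^\tau\cdot u=0$, so $e_0u=0$. This contradicts Lemma~\ref{forms}(b), since $e_0$ has rank $2$. Thus $u\mapsto t\cdot u$ is injective on $K^5$, and hence a bijection onto $L$.

The space $\{v\in F^5:t_i\cdot v=0\text{ for all }i\}$ is $\sigma$-stable and has no nonzero rational vector, so it is zero. Hence the $t_i$ form a basis of $F^5$. The five matrices $e_i$ are then independent, so they form a basis of $W$.
\end{proof}

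\subsection*{Step 4. The normal form}

Write $\omega=\sum_i c_ie_i$. The coefficients lie in $L$, because $\omega$ and the $e_i$ have entries in $L$. In the basis $(t_i)$, the Pfaffian of $\omega$ on the indices $i,i+1,i+2,i+3$ is $c_ic_{i+2}$. Since $\omega$ has rank $2$,
\begin{equation}\label{pent}
c_ic_{i+2}=0\qquad(i\in\mathbb Z/5).
\end{equation}
So the set of indices $i$ with $c_i\ne0$ is $\{j\}$ or $\{j-1,j\}$ for some $j$. Replacing $t$ by $t_j$ preserves the conclusions of Lemma~\ref{basis}, so we may assume that $j=0$. With $\delta=-c_{-1}/c_0$, we obtain
\[
x\wedge y=\omega=c_0(e_0-\delta e_{-1})=c_0\;t\wedge\bigl(t^\tau+\delta t^{\tau^{-1}}\bigr).
\]
Comparing column spaces gives
\[
\langle x,y\rangle_L=\langle t,\;t^\tau+\delta t^{\tau^{-1}}\rangle_L .
\]
Let $g\in\GL(2,L)$ be the matrix expressing the second basis in terms of the first. For every $u\in K^5$, it maps $(x\cdot u,\,y\cdot u)$ to $(z,\,z^\tau+\delta z^{\tau^{-1}})$, where $z=t\cdot u$. As $z$ runs over all of $L$, we have $gU=U_{s,\delta}$.

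Finally, the five conjugates of $\omega$ are independent by Lemma~\ref{forms}(a). Up to scalars they are $e_i-\delta^{\tau^i}e_{i-1}$, and the determinant of these five elements with respect to the basis $(e_i)$ is $1-\N(\delta)$. Hence $\N(\delta)\ne1$. This proves Theorem~\ref{main}, and with it Corollary~\ref{cor}. \qed

\begin{remark}
The equations \eqref{pent} show that $X$ is the pentagon with vertices $[e_i]$ and sides $\langle e_{i-1},e_i\rangle$. The pseudoregulus case $\delta=0$ occurs when $[\omega]$ is a vertex, and the LP case when it is another point of a side.
\end{remark}

\end{document}
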